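\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
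\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\cconv}{\mathop{\overline{\mathrm{conv}}}\nolimits}

\begin{document}

\title{Adjoint orbits with pointed convex hull\\ in arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For admissible Lie algebras, Neeb and Oeh used a center-valued Hamiltonian function to characterize the elements whose adjoint orbit has a pointed closed convex hull, and those whose orbit generates a pointed cone. We obtain such a characterization for every finite dimensional real Lie algebra. The literal extension of their criterion fails, for every choice of projection, already for nilpotent Lie algebras. It becomes true once the Hamiltonian is smoothed by the heat semigroup of the nilradical.

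We also prove that both sets of elements are always semialgebraic, although the orbits and their cones need not be. Finally, we determine which pointed invariant cones lie in a pointed generating invariant cone.
\end{abstract}

\section{Introduction}

Let $\g$ be a finite dimensional real Lie algebra and let $\cO_x=\Inn(\g)x$ be the adjoint orbit of $x\in\g$. Spectrum conditions in representation theory lead to convexity conditions on these orbits. Suppose that $\pi$ is a unitary representation with discrete kernel of a Lie group with Lie algebra $\g$, and that $-i\partial\pi(x)\ge0$. This inequality propagates to the closed convex cone generated by $\cO_x$, which therefore contains no line. One would like to recognize such orbits from the Lie algebra alone.

A closed convex set is \emph{pointed} if no affine line lies in it, and \emph{generating} if it spans the ambient space. Following Neeb and Oeh \cite{NO22}, we put
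\begin{itemize}
\item $\co(x):=\cconv(\cO_x)$ and $\g_{\rm co}:=\{x\in\g:\co(x)\text{ is pointed}\}$,
\item $C_x:=\cone(\cO_x)$ and $\g_{\rm c}:=\{x\in\g: C_x\text{ is pointed}\}$.
\end{itemize}

For simple Lie algebras these sets are governed by the Kostant--Vinberg Theorem \cite{Vi80}. In \cite{NO22} they are determined for \emph{admissible} Lie algebras, those which possess a pointed generating invariant closed convex set. Such an algebra decomposes as $\fz\oplus V\oplus\fl$, with center $\fz$, nilradical $\fz+V$ and $\fl$ reductive. Let $\co_\fz(x)$ be the closed convex hull of the range of
\[ H^\fz_x\colon V\to\fz,\qquad H_x^\fz(v)=p_\fz(e^{\ad v}x). \]
If $\fl$ acts faithfully on $V$, the Characterization Theorem \cite[Thm.~3.20]{NO22} says that $\co(x)$ is pointed exactly when $\co_\fz(x)$ is. For the pointedness of $C_x$ one needs in addition that $\co_\fz(x)$ lies in a pointed cone if $x$ is $\ad$-nilpotent. The later classification of coadjoint orbits carrying Gibbs ensembles \cite{Ne26} also takes place in the admissible class, and we know of no criterion for $\g_{\rm co}$ or $\g_{\rm c}$ in general Lie algebras.

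The general case does not reduce to the admissible one. An element $x\in\g_{\rm co}$ does generate an admissible ideal, but the pointedness of $\co(x)$ depends on how $\g$ acts on that ideal. For $x\in E$ and $\g=E\rtimes\fh$ with $E$ abelian, one meets an arbitrary orbit of an arbitrary connected linear Lie group. (For invariant cones in representations see \cite{Vi80,HN98}.)

Our main result, the Characterization Theorem~\ref{thm:char}, has no hypothesis on $\g$. Let $y_1,\dots,y_r$ be a basis of the nilradical $\fu$, put $\Delta=\sum_j(\ad y_j)^2$, and let $p$ be any linear projection of $\g$ onto the centralizer $\fc$ of $\fu$. If $\g$ has no simple ideals, then $\fc$ is the center of $\fu$. Let $\co_t(x)$ be the closed convex hull of the range of the \emph{smoothed Hamiltonian}
\[ H_x^t\colon\Inn(\g)\to\fc,\qquad H^t_x(g)=p(e^{t\Delta}gx), \]
which is a polynomial in $t$. We prove that
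\[ \co(x)\text{ is pointed}\quad\Longleftrightarrow\quad \co_t(x)\text{ is pointed for some }t\ge0 . \]
The cone $C_x$ is pointed if and only if, for some $t\geq 0$, the set $\co_t(x)$ is pointed and, in case $x$ is $\ad$-nilpotent modulo the compact simple ideals, lies in a pointed cone. In the situation of Neeb and Oeh these conditions do not depend on $t$, and their theorem follows (Corollary~\ref{cor:spind}). In general the smoothing is indispensable: there is a nilpotent Lie algebra in which no fixed projection onto the center detects $\g_{\rm co}$ (Example~\ref{ex:poly}).

Our second result is the Semialgebraicity Theorem~\ref{thm:semi}: for every $\g$, the sets $\g_{\rm co}$ and $\g_{\rm c}$ are described by finitely many polynomial inequalities. If $\ad\g$ is algebraic, this follows from the Tarski--Seidenberg Theorem. Otherwise $C_x$ need not be semialgebraic, and passing to the algebraic hull can destroy pointedness (Example~\ref{ex:exp}). Our proof uses a compactness argument and does not produce the inequalities.

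Both theorems rest on Section~\ref{sec:2}. There we show that the heat semigroup of a unipotent group contracts every pointed invariant cone to its fixed part, and that pointedness can be tested on the weight spaces of a solvable group (Localization Theorem~\ref{thm:loc}). In Section~\ref{sec:4} we apply localization to the question whether a pointed cone $C_x$ lies in a pointed \emph{generating} invariant cone. Neeb and Oeh showed this for admissible reductive algebras and for the Jacobi algebra, and they gave a counterexample in general \cite[Props.~3.15, 3.26, Ex.~3.25]{NO22}. The Extension Theorem~\ref{thm:ext} gives a necessary and sufficient condition, for every non-zero pointed invariant cone.

\medskip\noindent\textbf{Notation:}
\begin{itemize}
\item A \emph{cone} is a closed convex cone, and $\cone(S)$ is the smallest cone containing $S$. A non-empty set is \emph{conical} if it is stable under multiplication by $[0,\infty)$. It need not be convex.
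\item For a closed convex set $C$, the recession cone is $\lim(C)=\{v:C+v\subseteq C\}$ and the edge is $H(C)=\lim(C)\cap-\lim(C)$. Thus $C$ is pointed if and only if $H(C)=\{0\}$.
\item $\Inn(\g)$ is the group generated by $e^{\ad\g}$. Invariance of subsets of $\g$ refers to this group.
\item $\fk$ denotes the sum of the compact simple ideals of $\g$. We call $x$ \emph{nilpotent modulo $\fk$} if $\ad x$ is nilpotent on $\g/\fk$.
\end{itemize}

\tableofcontents

\section{Invariant cones for solvable linear groups}\label{sec:2}

In this section $E$ is a euclidean vector space of dimension $d$. The elementary pointedness criteria that we use are collected in Lemma~\ref{lem:conv}.

\subsection{Weight spaces}

Part (a) of the following lemma is Vinberg's fixed point argument for triangular groups \cite{Vi61}; see \cite{KOZ09} for a related result on convex cones.

\begin{lem}\label{lem:tri}
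Let $\fb\subseteq\gl(E)$ be a solvable Lie algebra whose elements have real spectrum, and let $X\subseteq E$ be closed, conical and invariant under $e^\fb$.
\begin{itemize}
\item[\rm(a)] If $X\ne\{0\}$, then $X$ contains a joint eigenvector of $\fb$.
\item[\rm(b)] If $\cone(X\cap F)$ is pointed for every joint eigenspace $F$ of $\fb$, then $\cone(X)$ is pointed.
\end{itemize}
\end{lem}

\begin{proof}
(a) We use induction on $\dim\fb$, the case $\fb=0$ being trivial. Write $\fb=\fb'+\R y$ with an ideal $\fb'$ of codimension one. Some joint eigenspace $F'$ of $\fb'$ contains a vector $0\neq v\in X$, and $F'$ is $y$-invariant by Lie's Lemma. Write $e^{sy}v=\sum_\mu e^{s\mu}q_\mu(s)$ with distinct real $\mu$ and non-zero polynomials $q_\mu$. For the largest $\mu$ and $k=\deg q_\mu$, the vectors $s^{-k}e^{-s\mu}e^{sy}v\in X\cap F'$ converge, as $s\to\infty$, to an eigenvector of $y$.

(b) The set $Y=\{(v_0,\dots,v_d)\in X^{d+1}:\sum_j v_j=0\}$ is closed, conical and invariant under the diagonal action of $e^\fb$. If $\cone(X)$ is not pointed, then $Y\ne\{0\}$ by Lemma~\ref{lem:conv}(a). By (a), $Y$ contains a joint eigenvector. Its components lie in a single joint eigenspace $F\subseteq E$, so $\cone(X\cap F)$ is not pointed.
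\end{proof}

Now let $R\subseteq\GL(E)$ be any connected solvable Lie subgroup, not necessarily closed, with Lie algebra $\fr$. Let $\widehat R$ be the identity component, in the usual topology, of its Zariski closure. We use the following standard facts \cite{Bo91,OV90}. There is a decomposition
\[ \widehat R=(T\times A)\ltimes U \]
into closed connected semialgebraic subgroups, where $T$ is a compact torus, $A$ is diagonalizable over $\R$, and $U$ is the group of unipotent elements. The commutator group of $\widehat R$ is $U':=\exp[\fr,\fr]\subseteq R\cap U$. Compact linear groups and connected semisimple linear groups are semialgebraic.

We call the finitely many joint eigenspaces of $AU$ the \emph{weight spaces} of $R$.

\begin{thm}[Localization Theorem]\label{thm:loc}
For a closed conical $R$-invariant set $X\subseteq E$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\cone(X)$ is pointed.
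\item[\rm(b)] $\cone(X\cap F)$ is pointed for every weight space $F$ of $R$.
\item[\rm(c)] $\cone(KX)$ is pointed for every non-empty compact set $K\subseteq\widehat R$.
\end{itemize}
\end{thm}

\begin{proof}
Only (b) $\Rightarrow$ (c) needs a proof. The subgroups $R$ and $RT$ contain $U'$, hence are normal in $\widehat R$. Since $TX$ is $RT$-invariant, so is the closed conical set $X':=KTX$. With $\ft=\Lie(T)$, put
\[ \fb:=(\fr+\ft)\cap\Lie(AU). \]
This space contains $[\fr,\fr]$, so it is an ideal of $\Lie(\widehat R)$. Its elements have real spectrum, $e^\fb$ preserves $X'$, and $\fr\subseteq\ft+\fb$. By Lemma~\ref{lem:tri}(b), it suffices to show that $\cone(X'\cap F)$ is pointed for every joint eigenspace $F\neq\{0\}$ of $\fb$.

By Lie's Lemma, $F$ is $\widehat R$-invariant. From $\fr\subseteq\ft+\fb$ we get $R|_F\subseteq\R_{>0}\,T|_F$. Hence the closure $M$ of
\[ \{(\det g|_F)^{-1/\dim F}\,g|_F: g\in R\} \]
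is a compact group, and it preserves $X\cap F$. The subgroup $\{g\in\widehat R: g|_F\in\R_{>0}M\}$ is semialgebraic and contains $R$. A semialgebraic set has the same dimension as its Zariski closure, so this subgroup is open, and thus equal to $\widehat R$.

It follows that $X\cap F$ is $\widehat R$-invariant, whence $X'\cap F=KT(X\cap F)=X\cap F$. It also follows that the elements of $AU$, having positive spectrum, act on $F$ by scalars. So $F$ lies in a weight space, and (b) shows that $\cone(X'\cap F)$ is pointed.
\end{proof}

\subsection{The heat semigroup}

Let $\fn\subseteq\gl(E)$ be a Lie algebra of nilpotent operators, spanned by $y_1,\dots,y_r$. We put $\Delta=\sum_jy_j^2$ and $E^\fn=\{v\in E:\fn v=0\}$. By Engel's Theorem, $\Delta$ is nilpotent and every non-zero $\fn$-submodule meets $E^\fn$ non-trivially.

The next lemma is a Liouville theorem. For translations acting on the cone of non-negative polynomials, it says that a non-negative polynomial solution of the heat equation on all of space-time is constant. The forward heat flow on that cone is studied in \cite{CDKM22}.

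\begin{lem}\label{lem:heat}
If $C\subseteq E$ is a pointed $e^\fn$-invariant cone, then the cones $e^{t\Delta}C$ decrease with $t$, and
\[ \bigcap_{t\ge0}e^{t\Delta}C=C\cap E^\fn . \]
\end{lem}

\begin{proof}
For $y\in\fn$, the operator $\cosh y=\frac12(e^y+e^{-y})$ maps $C$ into itself. For $t\geq0$ the same is then true of
\[ e^{t\Delta}=\lim_{m\to\infty}\Big(\prod_{j}\cosh\big(\sqrt{2t/m}\,y_j\big)\Big)^m . \]
This proves the monotonicity. The argument applies to any sum of squares of elements of $\fn$ in place of $\Delta$.

The inclusion $\supseteq$ is clear. Conversely, let $e^{-t\Delta}w\in C$ for all $t\ge0$. We show $\fn w=0$ by induction on $\dim\fn$, and may assume that $\fn\neq0$. Choose a non-zero central element $z=\sum c_jy_j$ with $\sum c_j^2=1$. An orthogonal change of the $y_j$ does not affect $\Delta$, so we may assume that $y_1=z$. Then $\Delta'=\Delta-z^2$ is a sum of squares commuting with $z$, and
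\[ e^{-tz^2}w=e^{t\Delta'}e^{-t\Delta}w\in C\qquad(t\ge0). \]
Suppose that $zw\ne0$, and let $k\ge1$ be maximal with $z^kw\ne0$. The Hermite polynomials $h_j$ satisfy $e^{2\xi u-u^2}=\sum_jh_j(\xi)u^j/j!$. Hence, for every $\xi\in\R$,
\[ \frac{h_k(\xi)}{k!}\,z^kw=\lim_{s\to\infty}s^{-k}e^{2\xi sz}e^{-s^2z^2}w\in C . \]
Since $h_k$ takes both signs, this contradicts the pointedness of $C$. So $w$ lies in the submodule $\ker z$. The image of $\fn$ in $\gl(\ker z)$ has smaller dimension, and the induction hypothesis, applied to $C\cap\ker z$, gives $\fn w=0$.
\end{proof}

\begin{prop}\label{prop:lin}
Let $p\colon E\to E^\fn$ be any linear projection and $p_t:=p\circ e^{t\Delta}$. For a non-empty $e^\fn$-invariant set $S\subseteq E$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\cone(S)$ is pointed.
\item[\rm(b)] $\cone(p_tS)$ is pointed for all sufficiently large $t$.
\item[\rm(c)] $\cone(p_tS)$ is pointed for some $t\geq 0$.
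\end{itemize}
The same equivalences hold with $\cconv$ in place of $\cone$.
\end{prop}

\begin{proof}
Put $C=\cone(S)$.

(a) $\Rightarrow$ (b): Choose $\lambda\in E^*$ with $\lambda(w)>\|w\|$ for $0\ne w\in C$. The compact sets
\[ \{w\in e^{t\Delta}C:\|w\|=1,\ \lambda(pw)\le\|pw\|\} \]
decrease with $t$ and have empty intersection by Lemma~\ref{lem:heat}. So they are empty for large $t$. Then $p_tC$ lies in the pointed cone $\{w:\lambda(w)\ge\|w\|\}$.

(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a): The edge $H(C)$ is an $\fn$-submodule. If it is non-zero, it contains a vector $0\neq z\in E^\fn$. Then $\R z=p_t(\R z)\subseteq p_tC\subseteq\cone(p_tS)$, contrary to (c).

For closed convex hulls, apply these equivalences to $S\times\{1\}\subseteq E\oplus\R$, with the trivial action on $\R$ and the projection $p\oplus\mathrm{id}$, and use Lemma~\ref{lem:conv}(b).
\end{proof}

\section{Elements with pointed orbit hulls}\label{sec:3}

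We now apply these results to the adjoint action of an arbitrary Lie algebra.

\subsection{General observations}

We first recall Spindler's construction, in the notation of \cite{NO22}. Let $V$ be a module of a Lie algebra $\fl$, and let $\beta\colon V\times V\to\fz$ be an invariant alternating map into a vector space. Then $\g(\fl,V,\fz,\beta)$ is $\fz\oplus V\oplus\fl$ with the bracket
\[ [(z,v,y),(z',v',y')]=(\beta(v,v'),\,y.v'-y'.v,\,[y,y']). \]
Its group of inner automorphisms is $Le^{\ad V}$, where $L=\langle e^{\ad\fl}\rangle$ preserves the three summands and fixes $\fz$ pointwise. For $x=x_\fz+x_V+x_\fl$ we therefore have
\begin{equation}\label{eq:ham}
p_\fz(\cO_x)=H_x^\fz(V),\qquad H_x^\fz(v)=x_\fz+[v,x_V]+\tfrac12[v,[v,x_\fl]].
\end{equation}
The bilinear map $(v,w)\mapsto[v,[w,x_\fl]]$ is symmetric. Letting $s\to\infty$ in $s^{-2}e^{\ad sv}x$ gives, as in \cite[Lemma~3.6]{NO22},
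\begin{equation}\label{eq:rec}
C_{x,\fz}:=\cone\{[v,[v,x_\fl]]:v\in V\}\subseteq\lim(\co(x))\cap\lim(\co_\fz(x)).
\end{equation}
The cone $C_{x,\fz}$ depends only on the $L$-orbit of $x_\fl$. We quote the following facts.

\begin{thm}[{\cite{Ne00}; \cite[Thms.~2.5, 3.2, Cors.~3.3, 3.9]{NO22}}]\label{thm:known}
Every admissible Lie algebra has the form $\g(\fl,V,\fz,\beta)$, with the following properties.
\begin{itemize}
\item[\rm(a)] $\fz$ is the center, $\fz+V$ is the nilradical, and $\fl$ is reductive with compact or hermitian simple ideals.
\item[\rm(b)] For some $f\in\fz^*$ and $y\in\fl$, the form $v\mapsto f([v,[v,y]])$ is positive definite on $V$. In particular, $\beta$ is non-degenerate and $y$ acts invertibly on $V$.
\item[\rm(c)] If $\co(x)$ is pointed, then $\cO_x$ meets $\fz+\fl$. Elements of $\fl$ which are $\ad$-nilpotent on the whole algebra lie in $[\fl,\fl]$.
\end{itemize}
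Moreover, a simple hermitian Lie algebra $\fh$ contains a pointed generating invariant cone $W_{\max}$ with $\fh_{\rm co}=W_{\max}\cup-W_{\max}$.
\end{thm}

By (a), the kernel of the action of $\fl$ on $V$ has trivial center, so it is semisimple. An admissible Lie algebra is thus a direct sum of ideals
\begin{equation}\label{eq:split}
\g(\fl_1,V,\fz,\beta)\oplus\fh_1\oplus\dots\oplus\fh_m\oplus\fk,
\end{equation}
where $\fl_1$ acts faithfully on $V$ and the $\fh_j$ are simple hermitian.

From now on $\g$ is arbitrary. The following standard lemma identifies the target space of the Hamiltonian.

\begin{lem}\label{lem:cent}
The centralizer of the nilradical $\fu$ of $\g$ is $\fz(\fu)\oplus\fs_0$, where $\fs_0$ is the sum of the simple ideals of $\g$.
\end{lem}

\begin{proof}
The centralizer $\fc$ is an ideal. Its nilradical $\fc\cap\fu=\fz(\fu)$ is central in $\fc$. The commutator algebra of the radical of $\fc$ lies in $\fz(\fu)$, so this radical is nilpotent and equals $\fz(\fu)$. Thus $\fc=\fz(\fu)\oplus[\fc,\fc]$, and $[\fc,\fc]$ is a semisimple ideal of $\g$. Conversely, $[\fs_0,\fu]\subseteq\fs_0\cap\fu=\{0\}$.
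\end{proof}

\begin{lem}\label{lem:nil}
If $\co(x)$ is pointed and contains $0$, then $x$ is nilpotent modulo $\fk$.
\end{lem}

\begin{proof}
Since $\fk$ is a direct summand of $\g$, we may assume that $\fk=\{0\}$. The ideal $\fa$ spanned by $\cO_x$ is admissible, so $\fa=\g(\fl,V,\fz,\beta)$. Simple ideals of $\fa$ are ideals of $\g$. Hence \eqref{eq:split}, applied to $\fa$, gives $\fl=\fl_1\oplus\fh_1\oplus\dots\oplus\fh_m$.

We claim that $x_\fl$ lies in a pointed invariant cone of $\fl$. Its component in $\fh_j$ has a pointed orbit hull, so it lies in $\pm W_{\max}$. Its component in $\fl_1$ lies in the invariant cone $\{y\in\fl_1:C_{y,\fz}\subseteq C_{x,\fz}\}$ (cf.\ \cite[Lemma~3.16]{NO22}). Since $C_{x,\fz}$ is pointed by \eqref{eq:rec}, an element $y$ in the edge of this cone satisfies $[v,[v,y]]=0$ for all $v\in V$. Polarization, the non-degeneracy of $\beta$ and the faithfulness of $\fl_1$ give $y=0$. This proves the claim.

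Derivations of $\fa$ map its radical into its nilradical. So $\g$ acts on $\fl\cong\fa/(\fz+V)$ by derivations annihilating the center, and these are inner. Therefore $0\in\cconv(\Inn(\fl)x_\fl)$. By the claim, some linear functional dominates the norm on $\Inn(\fl)x_\fl$, so $0$ lies in the closure of this orbit. Characteristic polynomials are constant on orbits, so $x_\fl$ acts nilpotently on $\fl$ and on $V$. Thus $\ad x$ is nilpotent on $\fa$, and also on $\g$ because $[x,\g]\subseteq\fa$.
\end{proof}

\subsection{The Characterization Theorem}

Let $\fn\subseteq\g$ be a subalgebra whose elements are $\ad$-nilpotent on $\g$, spanned by $y_1,\dots,y_r$. Let $\fc$ be its centralizer and $p\colon\g\to\fc$ any linear projection. We put
\[ \Delta:=\sum_j(\ad y_j)^2,\qquad H_x^t(g):=p(e^{t\Delta}gx),\qquad \co_t(x):=\cconv\big(H_x^t(\Inn(\g))\big). \]
The basic choice is $\fn=\fu$, for which $\fc$ is given by Lemma~\ref{lem:cent}. One can shrink $\fc$ further by adding to $\fu$ the nilpotent Iwasawa subalgebra of a Levi complement.

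\begin{thm}[Characterization Theorem]\label{thm:char}
Let $\g$ be any finite dimensional real Lie algebra and $x\in\g$.
\begin{itemize}
\item[\rm(a)] $\co(x)$ is pointed if and only if $\co_t(x)$ is pointed for some $t\ge0$.
\item[\rm(b)] $C_x$ is pointed if and only if, for some $t\ge0$, the set $\co_t(x)$ is pointed and, in case $x$ is nilpotent modulo $\fk$, contained in a pointed cone.
\end{itemize}
In both parts, ``for some $t\ge0$'' may be replaced by ``for all sufficiently large $t$''.
\end{thm}

\begin{proof}
(a) is Proposition~\ref{prop:lin} for closed convex hulls, applied to $\ad\fn$ and $S=\cO_x$.

(b) If $C_x$ is pointed, then Proposition~\ref{prop:lin} shows that $\co_t(x)$ lies in a pointed cone for all large $t$. Conversely, assume the condition for some $t$. If $x$ is nilpotent modulo $\fk$, then $C_x$ is pointed by the same proposition. Otherwise $\co(x)$ is pointed by (a) and does not contain $0$ by Lemma~\ref{lem:nil}. Then $C_x$ is pointed by Lemma~\ref{lem:conv}(b).
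\end{proof}

The next corollary contains \cite[Thm.~3.20]{NO22}. Its first assertion requires neither that $\fl$ be reductive nor the positivity property in Theorem~\ref{thm:known}(b).

\begin{cor}\label{cor:spind}
Let $\g=\g(\fl,V,\fz,\beta)$, where $\fl$ acts faithfully on $V$ and $\beta$ is non-degenerate. Then $\co(x)$ is pointed if and only if $\co_\fz(x)$ is pointed. If $\g$ is admissible and presented as in Theorem~\ref{thm:known}, then Theorem~\ref{thm:char}(b) also holds with $\co_\fz(x)$ in place of $\co_t(x)$.
\end{cor}

\begin{proof}
The centralizer of $\fn=\fz+V$ is $\fz$. Take $p=p_\fz$, and span $\fn$ by a basis of $\fz$ and a basis $(v_j)$ of $V$. Then $\Delta y=\sum_j[v_j,[v_j,y_\fl]]\in C_{y,\fz}$ and $\Delta^2=0$, so
\[ H_x^t(le^{\ad v})=H_x^\fz(v)+t\Delta(lx_\fl)\qquad(l\in L,\ v\in V). \]
By \eqref{eq:rec}, this gives $\co_\fz(x)+t\Delta x_\fl\subseteq\co_t(x)\subseteq\co_\fz(x)$ for $t\geq 0$, and the first assertion follows.

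For the second, note that $\fk$ centralizes $\fn$, so $\fk=\{0\}$. If $\ad x$ is nilpotent, then so is $\ad x_\fl$, and $x_\fl\in[\fl,\fl]$ by Theorem~\ref{thm:known}(c). The Jacobson--Morozov Theorem gives $0\in\overline{Lx_\fl}$, and hence $\co_t(x)=\co_\fz(x)$.
\end{proof}

\begin{ex}[No fixed projection suffices]\label{ex:poly}
Let $\cP$ be the space of real polynomials of degree at most $4$ on $\R^n$, $n\ge2$. Let $\g=\cP\rtimes\R^n$, where $\cP$ is abelian and $\R^n$ acts by directional derivatives. This Lie algebra is nilpotent with center $\R1$, and the orbit of $f\in\cP$ consists of its translates. Take $\fn=\g$, spanned by a basis of $\cP$ and the standard basis of $\R^n$, and let $p$ extend the evaluation at $0$. Then $\Delta|_\cP$ is the Laplacian, and Theorem~\ref{thm:char} reads
\begin{equation}\label{eq:poly}
f\in\g_{\rm co}\iff e^{t\Delta}f\text{ is bounded below or above for some }t\ge0.
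\end{equation}
The polynomial $f_0=(\xi_1^2-1)\xi_2^2$ has range $\R$. Still $f_0\in\g_{\rm co}$, because
\[ e^{t\Delta}f_0=(\xi_1^2+2t-1)(\xi_2^2+2t)\ge0\quad\text{for }t\ge\tfrac12 . \]

Now let $q\colon\g\to\R1\cong\R$ be \emph{any} linear projection, and define $Q\colon\cP\to\cP$ by $(Qf)(\xi)=q(f(\,\cdot+\xi))$. Then $Q$ commutes with translations and $Q1=1$. Every non-zero translation invariant subspace contains $1$, so $Q$ is invertible. For $x=Q^{-1}f_0$, the set $\co(x)=Q^{-1}\co(f_0)$ is pointed, whereas $q(\cO_x)=f_0(\R^n)=\R$. In particular, $t$ cannot be chosen independently of $x$ in Theorem~\ref{thm:char}.

If $f$ is a quartic form, it is the top degree part of $e^{t\Delta}f$. So by \eqref{eq:poly}, $f\in\g_{\rm co}$ if and only if $f\ge0$ or $f\le0$. Any general description of $\g_{\rm co}$ therefore contains the problem of recognizing non-negative quartic forms.
\end{ex}

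The Localization Theorem gives a companion criterion without a parameter. Here $\As(S)$ denotes the set of all limits of sequences $\eps_nv_n$ with $v_n\in S$ and $0<\eps_n\to0$. It is closed and conical.

\begin{prop}\label{prop:as}
Let $\fq$ be a solvable subalgebra of $\g$, and let $F_1,\dots,F_m\subseteq\g$ be the weight spaces of $\langle e^{\ad\fq}\rangle$. Then $\co(x)$ is pointed if and only if each set $\As(\cO_x)\cap F_j$ generates a pointed cone. Likewise, $C_x$ is pointed if and only if each set $\overline{\R_{>0}\cO_x}\cap F_j$ does.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:loc} to $\As(\cO_x)$ and to $\overline{\R_{>0}\cO_x}$, and use Lemma~\ref{lem:conv}(c).
\end{proof}

If all $F_j$ are lines, then $\co(x)$ is thus pointed unless $\As(\cO_x)$ contains one of them. No convex hull has to be formed in this case.

\subsection{The Semialgebraicity Theorem}

\begin{ex}\label{ex:exp}
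Let $\g=\R^3\rtimes\R D$ with $D(u_1,u_2,u_3)=(u_1,u_3,0)$, and let $x=(1,0,1)$. Then $\cO_x=\{(e^s,s,1):s\in\R\}$, and $C_x$ is the exponential cone, which is pointed and not semialgebraic. The orbit of $x$ under the algebraic hull of $\Inn(\g)$ contains $\{(u,s,1):u>0,\ s\in\R\}$, hence affine lines.
\end{ex}

So we cannot replace the group by its algebraic hull. By Theorem~\ref{thm:loc}(c), we can however enlarge its radical by a bounded amount. Logarithms then matter only up to bounded errors, and Lemma~\ref{lem:log} eliminates them.

\begin{thm}[Semialgebraicity Theorem]\label{thm:semi}
For every connected Lie subgroup $G\subseteq\GL(E)$, closed or not, the sets
\[ \{v\in E:\cone(Gv)\text{ is pointed}\}\quad\text{and}\quad\{v\in E:\cconv(Gv)\text{ is pointed}\} \]
are semialgebraic. In particular, $\g_{\rm c}$ and $\g_{\rm co}$ are semialgebraic for every finite dimensional real Lie algebra $\g$.
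\end{thm}

\begin{proof}
By Lemma~\ref{lem:conv}(b), applied in $E\oplus\R$, it suffices to treat the first set. Write $G=RG_s$, where $R$ is the radical and $G_s$ is connected semisimple, hence semialgebraic. Let $\widehat R=TAU$ and $U'$ be as in Section~\ref{sec:2}, and $d=\dim E$.

For $g=g_Tg_Ag_U\in\widehat R$, let $a(g)\in\R_{>0}^d$ list the diagonal entries of $g_A$ in a fixed eigenbasis of $A$. Let $w(g)$ be the class of $\log g_U$ in $\Lie(U)/[\fr,\fr]$. Both maps are semialgebraic, since $\log$ is a polynomial on $U$. They are homomorphisms because $\widehat R/U'=T\times A\times U/U'$ is abelian. Hence
\[ \Lambda:=\{(\log a(r),w(r)):r\in R\} \]
is a linear subspace. For $\rho\ge0$ put
\[ R_\rho:=\{g\in\widehat R:(b,w(g))\in\Lambda\text{ for some }b\in\R^d\text{ with }\|b-\log a(g)\|_\infty\le\rho\}. \]
Given such $g$ and $b$, choose $r\in R$ with $(\log a(r),w(r))=(b,w(g))$. Then $gr^{-1}\in K_\rho U'$ for the compact set $K_\rho=\{h\in TA:\|\log a(h)\|_\infty\le\rho\}$. Thus $R\subseteq R_\rho\subseteq K_\rho R$, and
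\[ Gv\subseteq R_\rho G_sv\subseteq K_\rho\cone(Gv). \]
By Theorem~\ref{thm:loc}, we have for every $\rho\ge0$:
\begin{equation}\label{eq:thick}
\cone(Gv)\text{ is pointed}\iff\cone(R_\rho G_sv)\text{ is pointed}.
\end{equation}

Let $Z$ be the set of all tuples $(v,\eps,b_0,\dots,b_d,a_0,\dots,a_d)$ with $v\ne0$ for which there exist $g_j\in\widehat R$, $s_j\in G_s$ and $c_j\ge0$ with
\[ a(g_j)=a_j,\qquad(b_j,w(g_j))\in\Lambda,\qquad \sum_{j=0}^d c_j=1,\qquad\Big\|\sum_{j=0}^dc_j\frac{g_js_jv}{\|g_js_jv\|}\Big\|<\eps . \]
This set is semialgebraic by the Tarski--Seidenberg Theorem. By Lemma~\ref{lem:conv}(a) and Carath\'eodory's Theorem, $\cone(R_\rho G_sv)$ fails to be pointed exactly when $Z$ contains tuples $(v,\eps,b,a)$ with $\|b-\log a\|_\infty\le\rho$ and $\eps$ arbitrarily small. By \eqref{eq:thick}, the vectors $v$ for which $\cone(Gv)$ is not pointed form the set $\Sigma$ of Lemma~\ref{lem:log}, which is semialgebraic.
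\end{proof}

\section{Extending pointed cones to generating cones}\label{sec:4}

Only admissible Lie algebras contain pointed generating invariant cones. So in this section $\g=\g(\fl,V,\fz,\beta)$ is as in Theorem~\ref{thm:known}. The relevant invariant is
\[ \Omega:=\{f\in\fz^*:\ v\mapsto f([v,[v,y]])\text{ is positive definite on $V$ for some }y\in\fl\}. \]
This set is non-empty, open and stable under non-zero scalars. If $V=\{0\}$, then $\Omega=\fz^*$.

\begin{thm}[Extension Theorem]\label{thm:ext}
A pointed invariant cone $C\ne\{0\}$ in $\g$ is contained in a pointed generating invariant cone if and only if some $f\in\Omega$ is non-negative on $C\cap\fz$.
\end{thm}

\begin{proof}
Let $W\supseteq C$ be a pointed generating invariant cone. Choose $f\in\fz^*$ positive on $(W\cap\fz)\setminus\{0\}$. By Theorem~\ref{thm:known}(b), the polynomial $w\mapsto\det(\ad w_\fl|_V)$ is non-zero, so there is a $w\in W$ for which $y:=w_\fl$ is invertible on $V$. By \eqref{eq:rec}, $Q(v):=[v,[v,y]]$ lies in $W\cap\fz$ for all $v\in V$. If $Q(v)=0$, then
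\[ Q(u+sv)=Q(u)+2s[u,[v,y]]\in W\qquad(u\in V,\ s\in\R). \]
As $W$ is pointed, $[V,[v,y]]=0$, and so $v=0$. Thus $f\circ Q$ is positive definite, and $f\in\Omega$.

Conversely, let $f\in\Omega$ be non-negative on $C\cap\fz$. Since $\Omega$ is open and $C$ is pointed, we may assume that $f>0$ on $(C\cap\fz)\setminus\{0\}$, and that $f\ne0$ if $\fz\ne\{0\}$. We use the decomposition \eqref{eq:split} and write $\g_0=\g(\fl_1,V,\fz,\beta)$.

\emph{Step 1: a cone in $\g_0$} (cf.\ \cite[Rem.~3.19]{NO22}). Choose $y\in\fl_1$ such that $f([v,[v,y]])$ is positive definite. For small $\eps>0$, the pointed cone $D=\{z\in\fz:f(z)\ge\eps\|z\|\}$ spans $\fz$ and contains $[v,[v,y']]$ for all $v\in V$ and all $y'\in\fl_1$ near $y$. The invariant cone
\[ W_0:=\{x\in\g_0:p_\fz(\cO_x)\subseteq D\} \]
satisfies $W_0\cap\fz=D$ and contains these $y'$. Its span is an ideal containing $\fz+\fl_1$, hence also $V=[y,V]$. So $W_0$ spans $\g_0$. Its edge is an ideal meeting $\fz$ trivially. Since $\fz$ is the centralizer of $\fz+V$ in $\g_0$, Engel's Theorem shows that $W_0$ is pointed.

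\emph{Step 2: the hermitian ideals.} Let $\fb_j=\fa_j+\fn_j$ be the solvable part of an Iwasawa decomposition of $\fh_j$. The centralizer of $\fn_j$ in $\fh_j$ is the highest restricted root space. As $\fh_j$ is hermitian, this is a line $\R e_j$ \cite{Mo64}. Choose the sign of $e_j$ so that $-e_j\notin C$. Then choose $W_j=\pm W_{\max}\subseteq\fh_j$ so that $-e_j\notin W_j$, and put $W'=W_0+W_1+\dots+W_m$.

\emph{Step 3: the compact ideals.} For any pointed invariant cone $C'$, averaging over the compact group $\Inn(\fk)$ shows that
\begin{equation}\label{eq:av}
0\ne z+k\in C',\quad z\in\fz,\ k\in\fk\quad\Longrightarrow\quad 0\ne z\in C'.
\end{equation}
In particular $\g\ne\fk$, because $C\ne\{0\}$. There is a $w\in W'$ with $0\notin\co(w)$. Indeed, if $\fz\ne\{0\}$, take $0\neq w\in D$. If $\fz=\{0\}$, then $\g_0=\{0\}$ and $m\ge1$, and by Lemma~\ref{lem:nil} any non-nilpotent $w\in W_1$ will do. Let $B\subseteq\fk$ be a closed invariant ball around $0$. By Lemma~\ref{lem:conv}(b), the invariant cone $W'':=\cone(\co(w)+B)\subseteq W'+\fk$ is pointed.

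\emph{Step 4: localization.} The set $X=C\cup W'\cup W''$ is closed, conical and invariant, and it spans $\g$. The elements of the solvable Lie algebra $\ad(\fz+V+\fb_1+\dots+\fb_m)$ have real spectrum. Its joint eigenspaces are $\fz+\fk$ and the lines $\R e_j$. By construction, $-e_j\notin X$. By \eqref{eq:av}, the functional $z+k\mapsto f(z)$ is positive on the non-zero elements of $X\cap(\fz+\fk)$. Lemma~\ref{lem:tri}(b) now shows that $\cone(X)$ is pointed. It is generating, invariant and contains $C$.
\end{proof}

For a single orbit, the condition concerns one scalar Hamiltonian.

\begin{cor}\label{cor:ext}
An element $0\ne x\in\g_{\rm c}$ lies in a pointed generating invariant cone if and only if there is an $f\in\Omega$ such that $f\circ H_x^\fz$ is bounded below and, in case $x$ is nilpotent modulo $\fk$, non-negative.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:known}(c) and \eqref{eq:ham}, we may assume that $x_V=0$. Then $\co_\fz(x)=x_\fz+C_{x,\fz}$ and $p_\fz(\co(x))\subseteq\co_\fz(x)$. We compute $C_x\cap\fz$ and apply Theorem~\ref{thm:ext}.

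Suppose that $x$ is nilpotent modulo $\fk$. The Jacobson--Morozov Theorem and averaging over $\Inn(\fk)$ give $0\in\cconv(Lx_\fl)$, so $x_\fz\in\co(x)$. With \eqref{eq:rec} we get $C_x\cap\fz=\cone(\co_\fz(x))$. A functional $f$ is non-negative on this cone if and only if $f\circ H_x^\fz\ge0$.

Otherwise Lemma~\ref{lem:nil}, applied to $x-z$ for $z\in\fz$, gives $\co(x)\cap\fz=\emptyset$. By Lemma~\ref{lem:conv}(b),
\[ C_x\cap\fz=\lim(\co(x))\cap\fz\subseteq\lim(\co_\fz(x))=C_{x,\fz}, \]
and equality holds by \eqref{eq:rec}. A functional $f$ is non-negative on $C_{x,\fz}$ if and only if $f\circ H_x^\fz$ is bounded below.
\end{proof}

\begin{cor}
Every non-zero pointed invariant cone in $\g$ lies in a pointed generating invariant cone if and only if $\Omega$ is dense in $\fz^*$. This holds whenever $\dim[V,V]\le1$.
\end{cor}

\begin{proof}
The dual of the pointed cone $C\cap\fz$ has interior points, so it meets $\Omega$ if $\Omega$ is dense. If $\Omega$ is not dense, then $V\neq\{0\}$, so $0\notin\Omega$. Choose a closed ball $B\subseteq\fz^*\setminus(\Omega\cup\{0\})$ of positive radius. Its dual cone $C\subseteq\fz$ is non-zero, pointed and invariant, and the dual $[0,\infty)B$ of $C$ misses $\Omega$. Finally, if $\dim[V,V]=1$, then $\Omega=\{f:f|_{[V,V]}\ne0\}$, and if $[V,V]=\{0\}$, then $V=\{0\}$.
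\end{proof}

\begin{ex}
In the counterexample \cite[Ex.~3.25]{NO22} one has $\fz=\R^2$ and $\Omega=\{f:f_1f_2>0\}$. For the element $x$ considered there, $f\circ H_x^\fz$ is bounded below only if $f_1\le0\le f_2$. So Corollary~\ref{cor:ext} accounts for that example.
\end{ex}

\appendix

\section{Tools concerning convex sets}

The following facts are standard; for (b) compare \cite[Lemma~A.2]{NO22}.

\begin{lem}\label{lem:conv}
Let $S$ be a non-empty subset and $C$ a non-empty closed convex subset of a euclidean space $E$ of dimension $d$.
\begin{itemize}
\item[\rm(a)] $\cone(S)$ is pointed if and only if some $\lambda\in E^*$ satisfies $\lambda(v)\ge\|v\|$ on $S$, if and only if $0\notin\cconv\{v/\|v\|:0\ne v\in S\}$. For closed conical $S$, this fails if and only if there are $v_0,\dots,v_d\in S$, not all zero, with sum $0$.
\item[\rm(b)] If $0\notin C$, then $\cone(C)=\R_{>0}C\cup\lim(C)$, and this cone is pointed if and only if $C$ is. In particular, any $C$ is pointed if and only if $\cone(C\times\{1\})$ is.
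\item[\rm(c)] $\cconv(S)$ is pointed if and only if $\cone(\As(S))$ is pointed.
\end{itemize}
\end{lem}

\begin{proof}
(a) The dual of a pointed cone has an interior point, and a large multiple of it serves as $\lambda$. Conversely, $\{v:\lambda(v)\ge\|v\|\}$ is a pointed cone. The second equivalence follows from the Separation Theorem. The last assertion is Carath\'eodory's Theorem for the compact set of unit vectors in $S$.

(b) Choose $\lambda\in E^*$ with $\lambda\ge1$ on $C$. If $t_nc_n\to v$ with $t_n\geq 0$ and $c_n\in C$, then $(t_n)$ is bounded, and we may assume that $t_n\to t$. Then $v\in tC$ if $t>0$, and $v\in\lim(C)$ if $t=0$. This proves the formula, the other inclusion being clear. The edge of $\cone(C)$ lies in $\ker\lambda$, hence in $\lim(C)$, so it equals $H(C)$.

(c) We have $\As(S)\subseteq\lim(\cconv(S))$. Conversely, if $\lambda(v)>\|v\|$ on $\As(S)\setminus\{0\}$, then $\{v\in S:\lambda(v)<\|v\|\}$ is bounded. So $S$ lies in a set $\{v:\lambda(v)\ge\|v\|-c\}$, which is closed, convex and pointed.
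\end{proof}

\section{Tools concerning logarithms}

Let $\R_{\rm an}$ be the ordered real field, expanded by all real constants and all restricted analytic functions. The latter are the functions analytic near a cube $[-1,1]^n$, set equal to $0$ outside the cube. Let $T_{\rm an}$ and $T_{\rm an,exp}$ be the theories of $\R_{\rm an}$ and $(\R_{\rm an},\exp)$. We write $\bk((\fM))$ for the ordered Hahn field with coefficients in $\bk$ and monomials in the ordered abelian group $\fM$. We use the following results of van den Dries, Macintyre and Marker \cite[\S\S2--4]{DMM94}.
\begin{itemize}
\item[(M1)] $T_{\rm an}$ is model complete, and a substructure of a model which is a real closed field is again a model. For divisible $\Gamma$, the field $\R((\Gamma))$ is a model, with analytic functions evaluated by Taylor expansion. Every model embeds into one of these.
\item[(M2)] $T_{\rm an,exp}$ is model complete. Its models are the models of $T_{\rm an}$ with an increasing isomorphism $\exp$ from the additive onto the positive multiplicative group which extends the restricted exponential and satisfies $\exp\xi>\xi^n$ for $\xi>n^2$, $n\geq1$.
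\end{itemize}

\begin{lem}\label{lem:log}
Let $Z\subseteq\R^m\times\R_{>0}\times\R^N\times\R_{>0}^N$ be semialgebraic. Let $\Sigma$ be the set of all $v\in\R^m$ satisfying
\[ (\exists\rho\geq0)\,(\forall\delta>0)\,(\exists\,\eps,b,a)\quad (v,\eps,b,a)\in Z,\quad\eps<\delta,\quad\|b-\log a\|_\infty\le\rho . \]
Then $\Sigma$ is semialgebraic.
\end{lem}

\begin{proof}
We use the known construction of exponential-logarithmic series \cite{DMM97,Ku00}. We spell it out because we need that the logarithms of its monomials depend only on the ordered field of coefficients.

\emph{Step 1: the series field.} Let $\bk$ be an ordered field. Let $\fM_0$ be the group of finite products $\prod_{j\ge0}\ell_j^{c_j}$ of symbols $\ell_j$ with exponents $c_j\in\bk$. Such a product is $>1$ if its first non-zero exponent is positive. Given $\fM_i$, let $P_i\subseteq\bK_i:=\bk((\fM_i))$ be the additive group of series all of whose monomials are $>1$. Define an embedding of ordered groups
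\[ \lg\colon\fM_0\to P_0,\qquad\prod\ell_j^{c_j}\mapsto\sum c_j\ell_{j+1}. \]
Recursively, let $\fM_{i+1}=\{\mathbf e^q:q\in P_i\}$ be a multiplicative copy of $P_i$. Identify $\fm\in\fM_i$ with $\mathbf e^{\lg\fm}$, and put $\lg(\mathbf e^q)=q$. All $\fM_i$ are divisible. Let $\bK$, $\fM$ and $P$ be the unions of these increasing chains. Then $\lg\colon\fM\to P$ is an isomorphism of ordered groups. Moreover,
\begin{equation}\label{eq:growth}
(\lg\fm)^n<\fm\qquad\text{for all }\fm>1\text{ in }\fM\text{ and all }n\ge1 .
\end{equation}
This is clear on $\fM_0$. Assume it on $\fM_i$, and let $0<q\in P_i$ have leading monomial $\fd$. From $(\lg\fd)^2<\fd$ and $\lg\fd>\bk$ we get $(n+1)\lg\fd<q$. Hence $q^n<\fd^{n+1}<\mathbf e^q$, which is \eqref{eq:growth} on $\fM_{i+1}$.

An embedding $\sigma\colon\bk\to\bk'$ of ordered fields extends to an embedding $\sigma\colon\bK\to\bK'$ of ordered fields. We apply $\sigma$ to the exponents in $\fM_0$, apply it termwise to series, and send $\mathbf e^q$ to $\mathbf e^{\sigma q}$. The extension fixes $\ell_0$ and commutes with $\lg$.

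\emph{Step 2: the logarithm.} Now let $\bk$ be a model of $T_{\rm an,exp}$. Embed its $T_{\rm an}$-reduct into some $\R((\Gamma))$. Then $\bK_i$ is a real closed subfield of $\R((\Gamma))((\fM_i))=\R((\fM_i\times\Gamma))$, and by Taylor's formula it is stable under the restricted analytic functions. By (M1), the fields $\bK_i$ and their union $\bK$ are models of $T_{\rm an}$.

Let $I\subseteq\bK$ consist of the series all of whose monomials are $<1$, so that $\bK=P\oplus\bk\oplus I$. Each $a>0$ in $\bK$ factors uniquely as $a=\fm c(1+\eta)$ with $\fm\in\fM$, $c\in\bk_{>0}$ and $\eta\in I$. Put
\[ \log a:=\lg\fm+\log c+\sum_{j\ge1}(-1)^{j-1}\eta^j/j . \]
This is an increasing isomorphism $\bK_{>0}\to\bK$ whose inverse $\exp$ extends the restricted exponential. For $\xi>\bk$, the inequality $\exp\xi>\xi^n$ follows from \eqref{eq:growth}. For $\xi>n^2$ in $\bk+I$, it follows from the strict inequality $\exp c>c^n$, which holds for $c\ge n^2$ in $\bk$. By (M2), $\bK$ is an elementary extension of $\bk$.

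Suppose that $\bk'$ is also a model and that $\sigma\colon\bk\to\bk'$ is merely an embedding of ordered fields. For $a=\fm c(1+\eta)$ we then have
\begin{equation}\label{eq:defect}
\log\sigma(a)-\sigma(\log a)=\log\sigma(c)-\sigma(\log c)\in\bk'.
\end{equation}

\emph{Step 3: compactness.} Assume that $\Sigma$ is not semialgebraic. Then every finite partition of $\R^m$ into semialgebraic sets has a part meeting both $\Sigma$ and its complement. By the Compactness Theorem, there are an elementary extension $\bk$ of $(\R_{\rm an},\exp)$ and points $v\in\Sigma(\bk)$ and $v'\in\bk^m\setminus\Sigma(\bk)$ which satisfy the same polynomial inequalities over $\R$. Let $\bk'$ be a $|\bk|^+$-saturated elementary extension of $\bk$. By quantifier elimination for real closed fields, there is an embedding $\sigma\colon\bk\to\bk'$ of ordered fields which fixes $\R$ and sends $v$ to $v'$.

Let $\rho\in\bk$ witness that $v\in\Sigma(\bk)$. Since $\bK$ is an elementary extension, we may take $\delta=\ell_0^{-1}$ and obtain $(v,\eps,b,a)\in Z(\bK)$ with $\eps<\ell_0^{-1}$ and $\|b-\log a\|_\infty\le\rho$. Then
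\[ (v',\sigma\eps,\sigma b,\sigma a)\in Z(\bK'). \]
Here $\sigma\eps<\ell_0^{-1}$ is smaller than every positive $\delta\in\bk'$. By \eqref{eq:defect}, $\|\sigma b-\log\sigma a\|_\infty\le\rho'$ for some $\rho'\in\bk'$. So for every positive $\delta\in\bk'$, the existential condition in the definition of $\Sigma$, with parameters $v',\rho',\delta$, holds in $\bK'$ and hence in $\bk'$. Thus $v'\in\Sigma(\bk')$. This contradicts $v'\notin\Sigma(\bk)$, because $\bk'$ is an elementary extension of $\bk$.
\end{proof}

\end{document}
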